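# Simulating open quantum systems exactly using classical oscillators: strong driving, arbitrary relaxation, and spontaneous emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two coupled classical oscillators imitate a driven qubit, but only within an envelope approximation and without spontaneous emission. We remove both restrictions using modulated reciprocal springs and random forces. Explicit spring constants make Newton's equations for $N$ oscillators exactly equivalent to any smooth, bounded $N$-level Schrödinger equation. Random pulses, applied while the simulated time is paused, then reproduce any time-local master equation exactly: the covariance matrix of the oscillators equals the density matrix plus a multiple of the identity. For a qubit with any $T_2\le 2T_1$, this background is constant and at most $1/2$. For spontaneous emission, $1/2$ is the minimum under unbiased Markovian noise, and no protocol of springs and forces goes below $1/10$. Landau-Zener-Stückelberg-Majorana interferometry, latching modulation, and motional averaging are thereby reproduced exactly, including their steady states.

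## 1. Introduction: Limits of the classical-quantum analogy

A pair of coupled resonators can behave like a two-level system [1, 2]. This has been observed in nanomechanical beams [3, 4] and in macroscopic pendula [5]. Ivakhnenko, Shevchenko and Nori [1] extended the analogy to three regimes of strong driving: Landau-Zener-Stückelberg-Majorana (LZSM) interferometry [6], latching modulation [7], and motional averaging [8]. They also identified three limitations. Identical oscillators have $T_1=T_2$. Their Bloch vector decays to zero instead of to the ground state. Finally, the correspondence rests on the slowly-varying envelope approximation.

Other work addresses these points in part. Briggs and Eisfeld [9] mapped a static real Hamiltonian exactly onto coupled oscillators, but their mapping acquires velocity-dependent couplings when the Hamiltonian is driven. Skinner [10] described dissipation exactly using about $N^2$ oscillators for $N$ levels, with non-reciprocal couplings in general. The closest result is that of Bernazzani and Burkard [11], who obtained $T_1\neq T_2$ by adding noise to the springs. Their treatment keeps the envelope approximation, adds the Born-Markov approximation, and gives relaxation to infinite temperature. The absence of spontaneous emission is a known obstacle for such models [2, 12].

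Here we remove all three limitations at once, with one oscillator per level, constant masses, constant damping, and symmetric springs. The main new ingredients are a random parametric pump, which lies outside the envelope approximation, and a clock that can be paused. We also bound from below the unpolarized background that spontaneous emission requires.

Several tools are borrowed. The change of variables in Section 2 is a matrix Liouville transformation, known in geometry as the normal frame of a Jacobi curve [13]. It is closely related to the Ermakov method of designing trap potentials [14]. Averaging over noise to simulate dissipation follows Refs. [11, 15]. Reading a state on top of a scalar background is the idea behind pseudo-pure states in magnetic resonance [16].

Below, we first derive the exact springs, then add relaxation, and then apply the results to the regimes of Ref. [1]. All results are analytical.

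## 2. Exact Schrödinger form of the classical equation of motion

Consider $N$ oscillators with equal masses and equal damping rates $\gamma\ge0$:

$$
\ddot u+\gamma\dot u+K(t)u=f(t),\qquad K=K^T. \tag{1}
$$

Here $K$ and $f$ are the stiffness matrix and the force per unit mass. For $N=2$, the matrix $K$ contains two on-site springs and one coupling spring. Only the difference of the on-site springs is modulated in Ref. [1]. We let all three be tunable, with a coupling of either sign. We set $\hbar=1$ and write multiples of the identity as scalars.

We want complex amplitudes $\psi$ that obey

$$
\dot\psi=-iH(t)\psi+Q(t)\psi^*-\frac{\gamma}{2}\psi+F(t). \tag{2}
$$

The Hamiltonian $H$ is Hermitian. The complex symmetric matrix $Q$ describes a pump and is needed only in Section 3. Both are assumed twice continuously differentiable, and the carrier frequency $\Omega$ is chosen so that $\|H\|+\|Q\|<\Omega$.

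Write $e^{-i\Omega t}\psi=(y+ip)/\sqrt2$ with real $y,p$, and let $Q_\Omega=e^{-2i\Omega t}Q$. For $F=0$, Eq. (2) becomes

$$
\dot y=Gp+Wy-\frac\gamma2y,\qquad \dot p=-Vy-W^Tp-\frac\gamma2p, \tag{3}
$$

$$
G=\Omega+\mathrm{Re}\,H+\mathrm{Im}\,Q_\Omega,\quad V=\Omega+\mathrm{Re}\,H-\mathrm{Im}\,Q_\Omega,\quad W=\mathrm{Im}\,H+\mathrm{Re}\,Q_\Omega .
$$

The matrices $G$ and $V$ are symmetric, and $G>0$. Let $E_s$ and $E_a$ be the symmetric and antisymmetric parts of

$$
E=\Big(\frac{d}{dt}G^{-1/2}\Big)G^{1/2}+G^{-1/2}WG^{1/2}.
$$

Define an orthogonal matrix $O(t)$ by $\dot O=-OE_a$, and set

$$
R=OG^{-1/2},\qquad P=OE_sO^T .
$$

These definitions give

$$
R^{-1}R^{-T}=G,\qquad PR=\dot R+RW,\qquad P=P^T. \tag{4}
$$

We choose the springs

$$
K=R^{-T}VR^{-1}-\dot P-P^2+\frac{\gamma^2}{4}, \tag{5}
$$

which are symmetric, and the read-out

$$
y=R^{-1}u,\qquad p=R^Tv,\qquad v=\dot u+\frac\gamma2u-Pu. \tag{6}
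$$

To verify this choice, differentiate $y$ and use Eq. (4):

$$
\dot y=Gp-\frac\gamma2y+R^{-1}(PR-\dot R)y=Gp+Wy-\frac\gamma2 y .
$$

Next, Eqs. (1) and (5) give

$$
\dot v=f-\Big(K+\dot P+P^2-\frac{\gamma^2}{4}\Big)u-\Big(\frac\gamma2+P\Big)v=f-R^{-T}Vy-\Big(\frac\gamma2+P\Big)v .
$$

Since $P$ is symmetric, $\dot R^T-R^TP=-W^TR^T$. Therefore

$$
\dot p=\dot R^Tv+R^T\dot v=-Vy-W^Tp-\frac\gamma2p+R^Tf .
$$

This is Eq. (3) with an added force. The read-out is invertible, so we have the following.

**Result 1.** *With the springs (5) and the read-out (6), Newton's equation (1) is equivalent at all times to Eq. (2), with $F=ie^{i\Omega t}R^Tf/\sqrt2$. Neither the driving frequency nor the damping has to be small.*

For the qubit of Ref. [1], the springs can be written in closed form. Take $Q=0$ and

$$
H=\frac\Delta2\sigma_x+\frac{\varepsilon}{2}\sigma_z,\qquad \omega_0^2=\Delta^2+\varepsilon^2,\qquad \bar\Omega=\sqrt{\Omega^2-\omega_0^2/4},\qquad a=\Omega+\bar\Omega .
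$$

Then $G^{1/2}=(a+H)/\sqrt{2a}$ and $G^{-1/2}=(a-H)/(\bar\Omega\sqrt{2a})$. With $J=i\sigma_y$, substitution gives

$$
E_s=-\frac{1}{2\bar\Omega}\Big[\dot H+\dot{\bar\Omega}\Big(1-\frac Ha\Big)\Big],\qquad O=e^{\theta J},\qquad \dot\theta=\frac{\Delta\dot\varepsilon-\varepsilon\dot\Delta}{8a\bar\Omega}, \tag{7}
$$

$$
K=O\Big[(\Omega+H)^2-\dot E_s-\dot\theta\,[J,E_s]-E_s^2\Big]O^T+\frac{\gamma^2}{4}. \tag{8}
$$

Thus the springs and the read-out require only the instantaneous drive, its derivatives, and one scalar integral. No solution of the quantum problem enters.

For constant $\Delta$, the angle $\theta\approx\Delta\varepsilon/16\Omega^2$ is a function of $\varepsilon$ alone, and

$$
K=\Omega^2+2\Omega H+\frac{\omega_0^2+\gamma^2}{4}+\mathcal O(1/\Omega).
$$

The first two terms are the springs of Ref. [1], up to the sign convention for $H$. For a static real $H$ and $\gamma=0$, we recover $K=(\Omega+H)^2$ of Ref. [9]. If $H$ is complex, its imaginary part is supplied by the rotation $O$ of the spring and read-out axes, which is then not small.

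## 3. Master equations with arbitrary relaxation

### 3.1 Clock and pulses

Let $s$ be the time of the quantum problem and $t$ the laboratory time. We now allow $H(s)$ to be piecewise twice continuously differentiable, with $2\sup\|H\|<\Omega$. Before each run, we draw a schedule of *events* on the $s$ axis. It consists of the break points of $H$ and the points of some independent Poisson processes.

Choose a three times continuously differentiable clock $s(t)$, with $0\le\dot s\le2$, that stands still for a finite pause at each event. Between pauses, $\dot s$ can be a rectangle convolved with a fixed smooth bump. Its derivatives are then bounded however close two events are.

We apply Result 1 to the Hamiltonian $\dot s\,H(s(t))$. This is twice continuously differentiable even where $H$ jumps, because $\dot s$ and its first two derivatives vanish at the ends of each pause. The amplitude

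$$
\varphi=e^{\gamma(t-s)/2}\psi
$$

then obeys $d\varphi/ds=(-iH-\gamma/2)\varphi$ between pauses when $f=0$. It is undamped during pauses. Running briefly at $\dot s=2$ recovers the lost time, so one can keep $s=t$ and $\varphi=\psi$ outside windows around the events.

Three operations are available during a pause. Let $h(t)$ be a smooth bump of unit area, long enough that $\|H\|+\|Q\|<\Omega$.

**(1) Rotation.** The pulse $H=h(t)M$, with $M$ real and symmetric, gives $\varphi\to e^{-iM}\varphi$. Every symmetric unitary matrix has this form, because its real and imaginary parts commute. Any unitary $U=U_1\Lambda U_1^\dagger$, with $\Lambda$ diagonal, is the product of the symmetric unitaries $U_1\Lambda U_1^T$ and $U_1^*U_1^\dagger$. Two pulses therefore give $\varphi\to U\varphi$.

**(2) Pump.** Let $S$ be a symmetric unitary matrix and $r>0$. Since $SS^*=1$, the pulse $Q=r\,h(t)e^{i\vartheta}S$ gives

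$$
\varphi\to\cosh r\;\varphi+e^{i\vartheta}\sinh r\;S\varphi^*. \tag{9}
$$

The phase $\vartheta$ is drawn uniformly and independently for each pulse.

**(3) Push.** With $H=Q=0$, a force pulse can add any complex vector to $\varphi$, because $\cos\Omega t$ and $\sin\Omega t$ are linearly independent on the pause.

In each rotation or pump pulse, $G$, $V$ and $W$ are commuting symmetric matrices. Hence $E_a=0$, and the read-out axes do not move.

We compare runs at equal $s$ and study the covariance matrix $C(s)=\langle\varphi\varphi^\dagger\rangle$. Random forces can add any source $D(s)\ge0$ to $dC/ds$. If $D$ is real, a white force with

$$
\langle f(t)f^T(t')\rangle=2\dot s\,e^{-\gamma(t-s)}R^{-T}DR^{-1}\,\delta(t-t')
$$

does this, by Result 1. In general, write $D=\sum_j\nu_j'\,x_jx_j^\dagger$ and apply pushes $\pm x_j$, with random signs, at Poisson rates $\nu'_j$.

Now fix the schedule and average over the white force, the signs, and the pump phases. The terms linear in $e^{\pm i\vartheta}$ vanish, so a rotation or a pump acts on $C$ as

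$$
\mathcal P(C)=UCU^\dagger\qquad\text{or}\qquad \mathcal P(C)=\cosh^2r\;C+\sinh^2r\;SC^TS^\dagger. \tag{10}
$$

No other moment of $\varphi$ enters. Averaging over the Poisson schedule, with rate $\nu_j$ for the operation $\mathcal P_j$, gives the closed and exact equation

$$
\frac{dC}{ds}=-i[H,C]-\gamma C+D+\sum_j\nu_j\big[\mathcal P_j(C)-C\big]. \tag{11}
$$

### 3.2 Two oscillators

Every time-local master equation of a qubit, with $\rho=(1+\mathbf X\cdot\boldsymbol\sigma)/2$ and $H=\mathbf B\cdot\boldsymbol\sigma/2$, has the Bloch form

$$
\frac{d\mathbf X}{ds}=\mathbf B\times\mathbf X-\Gamma\mathbf X+\mathbf b . \tag{12}
$$

Here $\Gamma$ is a real symmetric matrix, with eigenvalues $\Gamma_1\le\Gamma_2\le\Gamma_3$ and axes $\mathbf e_k$. Both $\Gamma$ and $\mathbf b$ may be bounded, piecewise continuous functions of $s$. For the oscillators, we write

$$
C=\tfrac12(I+\mathbf X\cdot\boldsymbol\sigma),\qquad D=\tfrac12(d+\mathbf b\cdot\boldsymbol\sigma),\qquad d\ge|\mathbf b|,
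$$

where $I$ is the total intensity.

For a unit vector $\mathbf e$, we use the flip $U=\mathbf e\cdot\boldsymbol\sigma$ and the pump with $S=(\mathbf e\cdot\boldsymbol\sigma)\sigma_y$, which is symmetric and unitary. Since $\sigma_yC^T\sigma_y=(I-\mathbf X\cdot\boldsymbol\sigma)/2$, Eq. (10) multiplies the components of $C$ by the following factors.

| Operation | $I$ | $\mathbf X$ along $\mathbf e$ | $\mathbf X$ normal to $\mathbf e$ |
|---|---|---|---|
| flip | $1$ | $1$ | $-1$ |
| pump | $\cosh2r$ | $1$ | $\cosh2r$ |

Flips thus damp the transverse components, while pumps amplify them. Define

$$
g_k=\Gamma_k+\tfrac12(\gamma-\mathrm{tr}\,\Gamma).
$$

If $g_k>0$, apply pumps about $\mathbf e_k$ at the rate $g_k/(\cosh2r-1)$. If $g_k<0$, apply flips about $\mathbf e_k$ at the rate $|g_k|/2$. The component of $\mathbf X$ along $\mathbf e_j$ then decays at the rate $\gamma-\sum_{k\ne j}g_k=\Gamma_j$. Equation (11) therefore splits into Eq. (12) and

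$$
\frac{dI}{ds}=-\Big[\gamma-\sum_k\max(g_k,0)\Big]I+d. \tag{13}
$$

Suppose that the $\Gamma_k$ and $|\mathbf b|$ are constant, with $\Gamma_1>0$. Choose the unit of simulated time so that $\gamma=\Gamma_1+\Gamma_3-\Gamma_2$. Then $g_k=\Gamma_k-\Gamma_2$, and the bracket in Eq. (13) equals $\Gamma_1$. Any constant intensity $I\ge|\mathbf b|/\Gamma_1$ is then maintained by $d=\Gamma_1I$.

**Result 2.** *Two oscillators reproduce every Bloch equation (12) exactly, with controls that do not depend on the initial state. For constant $\Gamma_k>0$ and $|\mathbf b|$, an ensemble prepared with $C(0)=\rho(0)+n$ satisfies*

$$
C(s)=\rho(s)+n\quad\text{for all } s\ge0,\qquad n=\frac12\max\Big(0,\;\frac{|\mathbf b|}{\Gamma_1}-1\Big). \tag{14}
$$

The usual Bloch equation has $\Gamma=\mathrm{diag}(T_2^{-1},T_2^{-1},T_1^{-1})$ and $\mathbf b=(0,0,Z_0/T_1)$, where $|Z_0|\le1$ is the equilibrium polarization. In this case

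$$
\gamma=\frac1{T_1},\qquad g_x=g_y=0,\qquad g_z=\frac1{T_1}-\frac1{T_2},\qquad n=\frac12\max\Big(0,\;|Z_0|\frac{T_2}{T_1}-1\Big). \tag{15}
$$

One kind of pulse suffices: flips for $T_2<T_1$, and pumps for $T_2>T_1$. The background vanishes for $T_2\le T_1$, and it is at most $1/2$ throughout the physical range $T_2\le2T_1$.

A thermal bath does not spoil the exactness. Its white force can be supplemented by independent noise so that their combined covariance is proportional to $(RR^T)^{-1}$. This adds a scalar source to $C$. The averaged operations (10), including partial pulses, map scalars to scalars, so only the background changes. The values of $n$ quoted here assume that this contribution is negligible.

### 3.3 $N$ oscillators

Consider $d\rho/ds=-i[H,\rho]+\mathcal L\rho$. The generator $\mathcal L(s)$ is bounded and piecewise continuous, preserves Hermiticity, and satisfies $\mathrm{tr}\,\mathcal L\rho=0$. On the traceless part of $\rho$, it acts as a real matrix $L$ plus the source $\mathcal L(1/N)$.

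Let $\mathcal R_U$ be the orthogonal matrix representing $Y\mapsto UYU^\dagger$ on traceless Hermitian $Y$. This representation is absolutely irreducible. Schur's orthogonality relations for the normalized Haar measure give

$$
\int\mathcal R_U\,dU=0,\qquad (N^2-1)\int\mathrm{tr}(\mathcal R_U^TL)\,\mathcal R_U\,dU=L .
$$

Apply rotations with the rate density $\nu_0+(N^2-1)\,\mathrm{tr}(\mathcal R_U^TL)$, which is nonnegative for $\nu_0=(N^2-1)^2\|L\|$. On the traceless part of Eq. (11), they contribute $L-\nu_0$.

Next, apply pumps with $S=UU^T$ and Haar-random $U$. For this ensemble, $\langle S_{ij}S_{kl}^*\rangle=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(N+1)$ [17]. Hence $\langle SY^TS^\dagger\rangle=Y/(N+1)$ for traceless $Y$. An average pump multiplies the traceless part by $1+\frac{N+2}{N+1}\sinh^2r$, and we choose the pump rate to cancel the decay $\nu_0+\gamma$.

Finally, take $D=\mathcal L(1/N)+\|\mathcal L(1/N)\|\ge0$. None of these averaged operations mixes the scalar and traceless parts of $C$.

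**Result 3.** *For every such $N$-level master equation, $N$ oscillators give $C(s)=\rho(s)+n(s)$ exactly, where the scalar $n(s)$ does not depend on $\rho(0)$.*

In this general construction, $n(s)$ can grow exponentially, much like the overhead of quasi-probability methods [18].

### 3.4 The smallest possible background

We return to two oscillators and ask what any protocol can achieve. Allow arbitrary random springs, forces and clocks, chosen independently of the initial amplitudes. Equation (1) multiplies the symplectic form by $e^{-\gamma t}$. With any read-out that is canonical up to a scalar gain, we therefore have

$$
\varphi(s)=\alpha\,\varphi(0)+\beta\,\varphi^*(0)+\xi,\qquad \alpha\alpha^\dagger-\beta\beta^\dagger=\alpha^\dagger\alpha-\beta^T\beta^*=\mu, \tag{16}
$$

with random matrices $\alpha,\beta$, a random vector $\xi$, and a scalar $\mu>0$. For an initial ensemble with a uniformly random overall phase,

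$$
C(s)=\big\langle\alpha C(0)\alpha^\dagger+\beta C^T(0)\beta^\dagger\big\rangle+\langle\xi\xi^\dagger\rangle. \tag{17}
$$

We require $C(s)=\rho(s)+n$ for all $\rho(0)$, with a constant $n$.

**Envelope models.** In the models of Refs. [1, 2, 11], even with random forces added, $\beta=0$ and $\alpha=e^{-\gamma s/2}U$ with $U$ unitary. The matrix propagating $\mathbf X$ is then $e^{-\gamma s}$ times an average of rotations.

Every rotation satisfies $\mathcal R_{xx}+\mathcal R_{yy}-\mathcal R_{zz}\le1$, because $\mathcal R\,\mathrm{diag}(-1,-1,1)$ is a rotation and so has trace at least $-1$. Comparison with Eq. (12) to first order in $s$ gives

$$
\frac2{T_2}-\frac1{T_1}\ge\gamma. \tag{18}
$$

Thus $T_2=2T_1$ requires $\gamma=0$. A constant intensity then forces $\xi=0$, and hence $Z_0=0$.

**Unbiased Markovian noise.** Let the last term of Eq. (11) be replaced by a sum or integral $\mathcal J(C)$ over arbitrary canonical maps, with $\mathcal P(C)=\alpha C\alpha^\dagger+\beta C^T\beta^\dagger$ and $\mu=1$. We call the noise *unbiased* if each map occurs at the same rate as its inverse. We also include limits of such generators, among them Gaussian white noise. Our flips and pumps are unbiased.

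The inverse of $(\alpha,\beta)$ is $(\alpha^\dagger,-\beta^T)$, and it induces the adjoint of $\mathcal P$. So $\mathcal J$ is a symmetric matrix acting on $(I,\mathbf X)$.

The intensity must be constant for every initial $\mathbf X$. The entries of $\mathcal J$ that feed $\mathbf X$ into $I$ therefore vanish, and by symmetry so do those that feed $I$ into $\mathbf X$. Call the remaining scalar and $3\times3$ blocks $\mathcal J_0$ and $\mathcal J_1$. Then $\Gamma=\gamma-\mathcal J_1$, and constancy of $I$ gives $d=(\gamma-\mathcal J_0)(1+2n)$.

The map $e^{s\mathcal J}$ preserves the positivity condition $|\mathbf X|\le I$, which implies $\mathcal J_1\le\mathcal J_0$. Hence

$$
|\mathbf b|\le d\le\Gamma_1(1+2n). \tag{19}
$$

**Arbitrary protocols.** Consider undriven spontaneous decay from state 2 to state 1, and put $\eta=1/(1+2n)$ and $\kappa=e^{-s/T_1}$. Multiplying the last term of Eq. (17) by $\eta\,\mathrm{tr}\,C(0)$ turns it into a linear map $\Phi$. The matrices $\rho(0)+n$ span all Hermitian matrices, so $\Phi$ must act as

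$$
(I,X,Y,Z)\mapsto\big(I,\ \sqrt\kappa\,X,\ \sqrt\kappa\,Y,\ \kappa Z+\eta(1-\kappa)I\big).
$$

The weights $w_{ij}=\big[\Phi(|j\rangle\langle j|)\big]_{ii}$ are therefore

$$
w_{21}=1-w_{11}=\tfrac12(1-\kappa)(1-\eta),\qquad w_{12}=1-w_{22}=\tfrac12(1-\kappa)(1+\eta).
$$

On the other hand, with $\tilde w_{ij}=|\alpha_{ij}|^2+|\beta_{ij}|^2$, Eq. (17) gives

$$
w_{ij}\ge\langle\tilde w_{ij}\rangle,\qquad \sqrt\kappa=\langle\alpha_{11}\alpha_{22}^*+\beta_{12}\beta_{21}^*\rangle .
$$

By Eq. (16), all row and column sums of the matrix $|\alpha_{ij}|^2-|\beta_{ij}|^2$ equal $\mu$. Its two diagonal entries are thus equal, and so are its two off-diagonal entries. It follows that

$$
\tfrac14\tilde w_{11}+\tfrac34\tilde w_{22}=\tfrac12|\alpha_{11}|^2+\tfrac12|\alpha_{22}|^2+|\beta_{22}|^2\ge|\alpha_{11}\alpha_{22}|,
$$

$$
\tfrac98\tilde w_{21}+\tfrac18\tilde w_{12}=|\beta_{21}|^2+\tfrac14|\beta_{12}|^2+\tfrac54|\alpha_{21}|^2\ge|\beta_{12}\beta_{21}| .
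$$

Adding and averaging these inequalities, we obtain

$$
\sqrt\kappa\le1+\tfrac78w_{21}-\tfrac58w_{12}=1-\tfrac18(1-\kappa)(6\eta-1).
$$

Hence $(6\eta-1)/8\le1/(1+\sqrt\kappa)$. Letting $s\to0$ gives $\eta\le5/6$, that is, $n\ge1/10$.

**Result 4.** *Envelope models with equal damping cannot reproduce spontaneous emission ($T_2=2T_1$, $Z_0=1$) with any constant background. Under unbiased Markovian noise, the background (14) is the smallest possible nonnegative one for every Bloch equation that it covers. Every protocol of the form (16) needs $n\ge1/10$ for spontaneous emission.*

## 4. Dynamics and interference in the exact classical two-state system

### 4.1 Rabi oscillations and LZSM interferometry

Let $\Delta$ be constant and $\varepsilon=\varepsilon_0+A\sin\omega t$. Without pulses we can take $s=t$, and Result 1 holds whenever $\Delta^2+(|\varepsilon_0|+A)^2<4\Omega^2$. The springs (8) are then periodic. For $f=0$, the norm of $\psi$ decays exactly as $e^{-\gamma t/2}$, so there is no parametric instability at any $\omega$.

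The correction to the springs matters at long times. For a static bias and $\gamma=0$, the uncorrected springs give the splitting

$$
\sqrt{\Omega^2+\Omega\omega_0}-\sqrt{\Omega^2-\Omega\omega_0}=\omega_0+\frac{\omega_0^3}{8\Omega^2}+\dots
$$

Their phase error is of order one at $t\sim\Omega^2/\omega_0^3$, whereas the springs (8) give exactly $\omega_0$.

Adding a white force with $D=\gamma\rho_{\rm eq}$ gives relaxation to any real state $\rho_{\rm eq}$, with $T_1=T_2$, still in laboratory time. The pulses of Eq. (15) give all other values of $T_2$. In Ref. [1], the fringes had to be recorded before the oscillators rang down. Here they persist in the steady state.

For example, for $Z_0=1$ and near the $k$-th resonance, the rotating-wave solution of the Bloch equation is [6]

$$
\frac{1-\overline Z}{2}\approx\frac12\,\frac{\Delta_k^2}{\Delta_k^2+(T_2/T_1)(k\omega-|\varepsilon_0|)^2+1/(T_1T_2)},\qquad \Delta_k=\Delta J_k(A/\omega),
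$$

where $J_k$ is a Bessel function. This formula is exactly as accurate for the oscillators as for the qubit.

### 4.2 Latching modulation

Now let $\varepsilon=\varepsilon_0+A\,\mathrm{sgn}(\sin\omega s)$. Switching a spring abruptly does not simulate this exactly. A sudden change of frequency from $\Omega_1$ to $\Omega_2$ multiplies the phase-averaged action by $(\Omega_1/\Omega_2+\Omega_2/\Omega_1)/2>1$.

We instead treat each switch as an event with an empty pause. On a plateau, the matrices $\dot sH$ commute at all times, so $O$ is constant. Equation (5) then assigns to the two eigenvectors of $H$ the stiffnesses

$$
\Omega_\pm^2-\Omega_\pm^{1/2}\frac{d^2}{dt^2}\Omega_\pm^{-1/2}+\frac{\gamma^2}{4},\qquad \Omega_\pm=\Omega\pm\frac{\dot s\,\omega_0}{2}.
$$

These smooth springs reproduce the discontinuous quantum drive exactly, with no accumulation of error.

### 4.3 Motional averaging

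Let $\varepsilon=\varepsilon_0+A\zeta(s)$, where the stationary signal $\zeta=\pm1$ switches at the Poisson rate $\chi$. Each realization is a latching sequence, so Result 2 applies to it and therefore also to the average.

For $\Delta=0$, set $c=\langle X+iY\rangle$ and $c_1=\langle\zeta(X+iY)\rangle$. After removing the common factor $e^{(i\varepsilon_0-1/T_2)s}$, these obey $dc/ds=iAc_1$ and $dc_1/ds=iAc-2\chi c_1$, with $c_1(0)=0$. Thus

$$
c(s)=c(0)\,e^{(i\varepsilon_0-1/T_2-\chi)s}\Big(\cosh\lambda s+\frac\chi\lambda\sinh\lambda s\Big),\qquad\lambda=\sqrt{\chi^2-A^2}.
$$

This is the Anderson-Kubo law [19], here obeyed exactly by a mechanical system. The two frequencies $\varepsilon_0\pm\sqrt{A^2-\chi^2}$ merge at $\chi=A$.

### 4.4 Spontaneous emission

For $T_2=2T_1$ and $Z_0=1$, Eq. (15) gives a simple recipe. Both modes are damped at the rate $\gamma=1/T_1$. The ground-state mode is driven by a white force, with $D=\gamma|1\rangle\langle1|$. Pumps with $S=\sigma_x$ (up to a phase) arrive at the rate $\gamma/(4\sinh^2r)$. To leading order in $1/\Omega$, each pump modulates the coupling spring at twice the carrier frequency:

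$$
\delta K\approx4\Omega\,r\,h(t)\sin(2\Omega t-\vartheta)\,\sigma_x .
$$

With $I=2$, the dissipative part of Eq. (11) reads

$$
\frac{dC_{11}}{ds}=-\gamma\Big(C_{11}-\frac32\Big),\qquad \frac{dC_{22}}{ds}=-\gamma\Big(C_{22}-\frac12\Big),\qquad \frac{dC_{12}}{ds}=-\frac\gamma2C_{12}.
$$

This is spontaneous emission for $\rho=C-\frac12$, under any drive. The pump feeds both modes equally, so it leaves the population difference unchanged while undoing half of the damping of the coherence.

The statistical error also stays bounded. By Eq. (9), a pump multiplies $|\varphi|^4$, averaged over $\vartheta$, by at most $1+\frac32\sinh^22r$. Including the damping and the white force gives

$$
\frac{d}{ds}\langle|\varphi|^4\rangle\le-\gamma\Big(2-\frac32\cosh^2r\Big)\langle|\varphi|^4\rangle+6\gamma I .
$$

For $\sinh^2r<1/3$, a finite initial fourth moment therefore remains bounded. The number of runs needed for a given accuracy does not grow with $s$.

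As an estimate, take the values $\Omega/2\pi\simeq6$ MHz and $\gamma/2\pi\simeq80$ Hz used in Ref. [1]. Pulses with $r=0.2$ and a length of $10\ \mu$s are then needed about $3\times10^3$ times per second. They occupy about 3% of the time and have a relative modulation depth of about $4\times10^{-3}$.

## 5. Conclusions

The analogy between coupled oscillators and driven quantum systems can be made an identity. The springs (5) remove the envelope approximation. Random forces and pulses then give any time-local master equation with one oscillator per level. For a qubit, this includes all $T_1$ and $T_2$, relaxation to the ground state, and the three driving regimes of Ref. [1]. Spontaneous emission has a classical counterpart in a noisy pump at twice the carrier frequency, at the cost of an unpolarized background that no protocol of the form (16) avoids.

The construction has other costs. All springs must be tunable, relaxation appears in ensemble averages, and general relaxation or discontinuous drives need a paused clock. It gives no computational speed-up, since the number of oscillators equals the number of levels. The minimal background for spontaneous emission is exactly $1/2$ under unbiased Markovian noise. Over all protocols we have shown only that it lies between $1/10$ and $1/2$.
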